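\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Wrapped D2 branes and a static traversable wormhole in type IIA string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a static, asymptotically flat, traversable four-dimensional wormhole in weakly coupled type IIA string theory, with backreaction included. The throat is held open by the Casimir energy of D2 branes which become massless at a conifold point of a Calabi-Yau threefold. Across the throat the threefold is glued to itself by an involution, so the two mouths carry equal large charges and the leading forces between them cancel. We compute the remaining force and show that it has a stable zero. No rotation, cosmic string or external field is needed. We also derive the condition under which moduli allow such a throat to exist. The solution is semiclassical. It is obtained in an expansion whose small parameters all vanish along a family of vacua and charges.

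\begin{description}
\item[PACS] : 04.20.Gz; 04.62.+v; 11.25.Mj; 11.25.Uv
\item[Keywords] : wormholes, D-branes, conifold, Casimir energy
\end{description}
\end{abstract}

\section{Introduction}

A wormhole is a handle of space, and it is traversable if a signal can cross it without meeting a horizon [1-3]. In an asymptotically flat spacetime this requires a violation of the averaged null energy condition [4]. Quantum fields can provide it [5, 6]. The best controlled example in four dimensions is due to Maldacena, Milekhin and Popov (MMP) [7], see also [8]. They join two oppositely charged magnetic black holes and support the throat by the Casimir energy of massless charged fermions. Their solution has two limitations. It belongs to an effective theory without moduli. Moreover its mouths attract, so in flat space they must orbit, radiate and finally merge. A related construction holds the mouths apart with infinite cosmic strings [9].

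In string theory, Gusin [10] proposed that a spherical D2 brane of type IIA is the throat of a four-dimensional wormhole. He matched its equation of motion to that of a thin shell and found a transient solution in a D0 background. The brane there is a probe, and the Einstein equations for a geometry with two mouths are not solved. Other constructions are asymptotically anti-de Sitter [11, 12] or use an imaginary gauge field [13]. To our knowledge no asymptotically flat traversable wormhole has been obtained in a string vacuum.

Here we obtain one, and it is static. The D2 branes wrap a collapsed two-cycle instead of the throat, and so become massless charged fields [14]. We exhibit a Calabi-Yau threefold, a family of weakly coupled large-volume vacua labelled by an integer $n$, and charges $P,Q,q$, for which there is a wormhole with throat radius $r_{e}$, crossing time $\pi\ell$ and mouths at rest at a distance $d$, where
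\begin{equation}
r_{e}^{2}=GPQ,\qquad \ell=\frac{16PQ}{q}\,r_{e},\qquad r_{e}\ll d\ll\ell . \tag{1.1}
\end{equation}
The relative corrections vanish as $1/n$, up to logarithms.

The Casimir mechanism and the method of matched expansions are those of [7]. Charge reversal around a loop goes back to [15, 16]. Electrostatic balance of two mouths was used in [17], for charged shells with a black hole interior and closed timelike curves. Repulsion between unequal extremal black holes was found in other models in [18]. What is new here is the condition (2.9) on the moduli, the string background which satisfies it, and the static equilibrium. We work at the level of rigor of [7]: the solution is an asymptotic expansion with estimated errors, not an existence theorem for the full semiclassical equations (compare [19]).

In section 2 we solve the throat equations in the presence of moduli. In section 3 we give the conditions on a type IIA background, construct an example and compute the classical force between the mouths. In section 4 we add the vacuum energy outside the throat, find the equilibrium and estimate the corrections. Section 5 contains the conclusions.

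\section{Wormholes with moduli}

A classical brane cannot be the throat. If two exteriors with metric function $A$ are joined along a sphere of radius $\rho(\tau)$, the Lanczos equations give the surface energy density [3]
\begin{equation}
\sigma=-\frac{1}{2\pi G\rho}\sqrt{A(\rho)+\dot{\rho}^{2}}<0 . \tag{2.1}
\end{equation}
The Dirac-Born-Infeld energy is positive. (Eq. (2.20) of [10] has the sign opposite to (2.1).) We therefore look for a smooth throat supported by vacuum energy.

Consider gravity with moduli $\phi$, abelian vector fields and charged fermions,
\begin{equation}
I=\frac{1}{16\pi G}\int d^{4}x\sqrt{-g}\left(\mathcal{R}-2|\partial\phi|^{2}\right)+I_{\rm vector}+I_{\rm fermion}. \tag{2.2}
\end{equation}
Norms and gradients of moduli refer to the metric in (2.2). Near the mouths and in the throat we take
\begin{equation}
ds^{2}=-A(r)dt^{2}+\frac{dr^{2}}{A(r)}+R^{2}(r)d\Omega^{2}. \tag{2.3}
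\end{equation}
At fixed charges the vector fields have energy density $V(\phi)/8\pi R^{4}$, where $V$ is the black hole potential. A critical value $V_{\ast}$ gives an extremal black hole with radius $r_{e}^{2}=GV_{\ast}$ and entropy $S=\pi V_{\ast}$ [20].

We use the following result of [7]. A massless Dirac fermion of unit charge in a magnetic flux $2\pi q$ has a lowest Landau level consisting of $c=q$ massless two-dimensional Dirac fermions. For $q\gg1$ they follow the field lines, apart from a fraction of order $1/q$. The lines pass through the throat and close outside it. On a loop of conformal length $L$ the Wilson line relaxes to the antiperiodic value. The Casimir energy and the trace anomaly then give the two-dimensional stress tensor
\begin{equation}
\Theta^{r}{}_{r}=-\frac{c}{A}\left(\frac{\pi}{6L^{2}}+\frac{A'^{2}}{96\pi}\right),\qquad
\Theta_{vv}=-\frac{c}{A^{2}}\left(\frac{\pi}{3L^{2}}-\frac{2AA''-A'^{2}}{48\pi}\right), \tag{2.4}
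\end{equation}
where $v=A^{-1}\partial_{t}+\partial_{r}$ is null. The four-dimensional tensor is $\Theta/4\pi R^{2}$, and the field equations are
\begin{align}
(AR^{2})''&=2+4G\Theta^{r}{}_{r}, \tag{2.5a}\\
R''&=-R|\phi'|^{2}-G\Theta_{vv}/R, \tag{2.5b}\\
(AR^{2}\phi')'&=G\nabla V/2R^{2}, \tag{2.5c}\\
AR'^{2}+A'RR'-1&=AR^{2}|\phi'|^{2}-GV/R^{2}+2G\Theta^{r}{}_{r}. \tag{2.5d}
\end{align}
In (2.5c) the outer derivative is covariant on the moduli space.

Some moduli are heavy, in the sense that they sit at a minimum of $V$ with curvature of order $V$. We set them to that minimum. Then $S$ is a function of the remaining, light, moduli. Define
\begin{equation}
\alpha=\frac{c}{4S},\qquad \epsilon=\frac{1}{2}\nabla\ln S . \tag{2.6}
\end{equation}
We assume that $\alpha$, $\epsilon$ and $\nabla\epsilon$ are all small compared with $1/\ln(\ell/r_{e})$, so that $\epsilon$ is constant along the throat. At zeroth order the throat is global $AdS_{2}\times S^{2}$:
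\begin{equation}
R=r_{e},\qquad A=\frac{r_{e}^{2}}{\ell^{2}}(1+x^{2}),\qquad x=\frac{r}{r_{0}},\qquad r_{0}=\frac{r_{e}^{2}}{\ell}. \tag{2.7}
\end{equation}
Light crosses it in the time $\int dr/A=\pi\ell$. For $d\ll\ell$ the outer part of the loop is negligible, so $L=\pi\ell$ and $\Theta_{vv}=-c/(4\pi\ell^{2}A^{2})$.

Put $R=r_{e}(1+\psi)$. Eq. (2.5c) becomes $\partial_{x}[(1+x^{2})\partial_{x}\phi]=\epsilon$. Integrating it and inserting the result in (2.5b), we get
\begin{equation}
\partial_{x}\phi=\frac{\epsilon x+\nu}{1+x^{2}},\qquad
\partial_{x}^{2}\psi=\frac{\alpha-|\epsilon x+\nu|^{2}}{(1+x^{2})^{2}}. \tag{2.8}
\end{equation}
The constant $\nu$ measures the difference of the moduli between the two mouths. Across the throat $\partial_{x}\psi$ changes by $\frac{\pi}{2}(\alpha-|\epsilon|^{2}-|\nu|^{2})$. The sphere can grow towards both ends only if this is positive. Hence we need $|\epsilon|^{2}<\alpha$, that is
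\begin{equation}
|\nabla S|^{2}<c\,S . \tag{2.9}
\end{equation}
A longer loop, $L>\pi\ell$, only weakens the negative energy, so (2.9) is necessary for every $d$.

For $\nu=0$ and $d\ll\ell$ the condition is also sufficient. The even solution of (2.8) is
\begin{equation}
\psi=\frac{2\alpha}{3}+\frac{\alpha-|\epsilon|^{2}}{2}\,x\arctan x+\frac{|\epsilon|^{2}}{2}\ln(1+x^{2}). \tag{2.10}
\end{equation}
The constant is fixed by (2.5d), with $r_{e}$ evaluated at $x=0$. For $|x|\gg1$ this must match the extremal mouth $R=r_{e}+|r|$, $A=r^{2}/R^{2}$. The requirement $R'\to1$ reads $\frac{\pi}{4}(\alpha-|\epsilon|^{2})\ell/r_{e}=1$, so
\begin{equation}
\ell=\frac{16\,S\,r_{e}}{\pi\left(c-|\nabla S|^{2}/S\right)}. \tag{2.11}
\end{equation}
To leading order the throat and both mouths are covered by one metric without horizon:
\begin{equation}
R=r_{e}+\frac{2}{\pi}\,r\arctan\frac{r}{r_{0}},\qquad A=\frac{r^{2}+r_{0}^{2}}{R^{2}},\qquad |r|\ll d . \tag{2.12}
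\end{equation}

For $\nabla S=0$ eq. (2.11) reduces to the length found in [7]. In general (2.9) demands $|\epsilon|<\sqrt{\alpha}\ll1$, whereas a string dilaton coupled to a single magnetic field has $\epsilon$ of order one. For this reason the MMP solution cannot simply be carried over to string theory.

\section{Wrapped D2 brane and wormhole}

Compactify type IIA on a Calabi-Yau threefold $X$, with K\"ahler moduli $z^{i}=\beta^{i}+iJ^{i}$ in units of $\ell_{s}^{2}=4\pi^{2}\alpha'$. Write
\begin{equation}
\mathcal{V}=\frac{1}{6}\kappa_{ijk}J^{i}J^{j}J^{k},\qquad
\mathcal{G}_{ij}=\frac{\mathcal{V}_{i}\mathcal{V}_{j}}{\mathcal{V}}-\mathcal{V}_{ij},\qquad
G=\frac{g_{s}^{2}\ell_{s}^{2}}{32\pi^{2}\mathcal{V}}, \tag{3.1}
\end{equation}
where subscripts on $\mathcal{V}$ are derivatives. The metric in (2.2) is $\mathcal{G}_{ij}/4\mathcal{V}$. For D4 charges $p^{i}$, D2 charges $Q_{i}$ and no D0 or D6 charge, the potential is [21]
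\begin{gather}
2V=\mathcal{G}_{ij}p^{i}p^{j}+\mathcal{G}^{ij}\tilde{Q}_{i}\tilde{Q}_{j}+\tilde{Q}_{0}^{2}/\mathcal{V}, \notag\\
\tilde{Q}_{i}=Q_{i}+\kappa_{ijk}\beta^{j}p^{k},\qquad
\tilde{Q}_{0}=Q_{i}\beta^{i}+\tfrac{1}{2}\kappa_{ijk}\beta^{i}\beta^{j}p^{k}. \tag{3.2}
\end{gather}
It does not depend on the neutral hypermultiplets.

A D2 brane on an isolated rational curve $C$ is a charged hypermultiplet of mass $\mu=2\pi|z_{C}|/g_{s}\ell_{s}$. It is massless at the conifold point $z_{C}=0$ [14]. It contains one Dirac fermion, which feels the flux $q=p\cdot C$. Thus a background supports a static wormhole of the type of section 2 if four conditions hold:

1. The curve $C$ stays collapsed in the throat, and $q\gg1$.

2. The light moduli obey (2.9).

3. The gauge coupling $g$ of the D2 brane obeys $g^{2}q\ll1$, up to logarithms. The reason is given in section 4.

4. The force between the mouths vanishes.

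The first condition excludes supersymmetric mouths. At a BPS attractor the intersection product of the two charges is $q=\pm2\,{\rm Im}(Z\bar{Z}_{C})$ [22], where $|Z|=r_{e}/\sqrt{G}$ and $|Z_{C}|=\mu\sqrt{G}$. Hence $|q|\leq2\mu r_{e}$, and a massless D2 brane feels no flux. We use instead a non-BPS attractor with $Z=0$, a type classified for symmetric moduli spaces in [23].

Next we construct a background which meets all four conditions. Let $Y$ be $\mathbf{P}^{2}$ blown up at the three coordinate points and at $(1:1:1)$. Denote the line class by $H$ and the exceptional curves by $e_{1},e_{2},e_{3},e$. An orthogonal basis of $H^{2}(Y)$ is given by $e$, with $e^{2}=-1$, and
\begin{align}
h&=3H-e_{1}-e_{2}-e_{3}, & y_{1}&=e_{1}-e_{2}, \notag\\
y_{2}&=H-e_{1}-e_{2}-e_{3}, & y_{3}&=e_{1}+e_{2}-2e_{3}, \tag{3.3}
\end{align}
with $h^{2}=6$, $y_{1}^{2}=y_{2}^{2}=-2$ and $y_{3}^{2}=-6$. The first Chern class is $c_{1}=h-e$. The involution
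\begin{equation}
\gamma:(x_{1}:x_{2}:x_{3})\mapsto(1/x_{2}:1/x_{1}:1/x_{3}) \tag{3.4}
\end{equation}
lifts to $Y$. It reverses $y_{1}$ and $y_{2}$ and fixes $h$, $y_{3}$ and $e$.

We take for $X$ a smooth $\gamma$-invariant elliptic fibration over $Y$ with a section $Y_{0}$ (see the Appendix), and for $C$ the curve $e$ in $Y_{0}$. The K\"ahler form and the volume are
\begin{gather}
J=T\left(Y_{0}+\tfrac{1}{2}c_{1}\right)+j,\qquad
j=wh+uy_{3}-\left(a+\tfrac{1}{2}T\right)e+\zeta_{1}y_{1}+\zeta_{2}y_{2}, \notag\\
\mathcal{V}=\frac{1}{2}Tj^{2}+\frac{5}{24}T^{3}. \tag{3.5}
\end{gather}
Here $T$ is the area of the fibre and $a$ is the area of $C$. At infinity we fix a small $g_{s}$, set $\beta^{i}$ and the Ramond-Ramond scalars to zero, and choose
\begin{equation}
a=\zeta_{1}=\zeta_{2}=0,\qquad T=n^{2},\qquad w=n^{3},\qquad 0\leq u\leq T/3 . \tag{3.6}
\end{equation}
This is a supersymmetric Minkowski vacuum with one massless charged hypermultiplet. The diffeomorphism $\gamma$ is a discrete gauge symmetry of it.

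The first mouth carries D2 charge $Q$ along $\zeta_{2}$ (so $Q_{i}J^{i}=Q\zeta_{2}$) and D4 charge
\begin{equation}
p=Py_{1}+D,\qquad D=Nh-qe, \tag{3.7}
\end{equation}
where
\begin{equation}
Q=2TP,\qquad q=n,\qquad n\ll N\ll P . \tag{3.8}
\end{equation}
The integers $N$ and $P$ are powers of $n$, fixed in (4.1). We take $n$ divisible by 24, so that the curvature-induced D0 and D2 charges can be cancelled by integer ones. The large charges $P,Q$ are odd under $\gamma$ and $D$ is even. The massless D2 brane is neutral under $P$ and $Q$, and it feels the flux $D\cdot e=q$.

On the locus $\beta^{i}=\zeta_{2}=0$ the potential (3.2) has no term linear in $\beta^{i}$ or $\zeta_{2}$. So these fields stay zero, and
\begin{equation}
V=\frac{T^{2}(j\cdot p)^{2}}{2\mathcal{V}}-\frac{T}{2}\,p^{2}+\frac{Q^{2}}{4T},\qquad
j\cdot p=j\cdot D-2P\zeta_{1}. \tag{3.9}
\end{equation}
Its critical points are
\begin{equation}
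j\cdot p=0,\qquad T=\frac{Q}{\sqrt{-2p^{2}}},\qquad
V_{\ast}=Q\sqrt{-p^{2}/2}=PQ\left[1+O(N^{2}/P^{2})\right]. \tag{3.10}
\end{equation}
The value $V_{\ast}$ does not depend on $w,u,a$ or on the hypermultiplets, so $\nabla S=0$ classically. The central charge is proportional to $T\,j\cdot p$ and vanishes in the throat.

For $D=0$ the vacuum (3.6) is itself the critical point. The moduli are then constant and the mouth is an extremal Reissner-Nordstr\"om black hole. More generally, denote by $F^{1},F^{2}$ the field strengths along $y_{1},y_{2}$. They have equal couplings, which depend only on the complexified $T$. If $F^{2}=\star F^{1}$, their contributions to the scalar equations cancel. Hence every Einstein-Maxwell solution is a solution of our theory. This includes the static Majumdar-Papapetrou solution with two equal centres at any distance $d$ [24].

Now join the two throats, and let the internal space be glued by $\gamma$. The ten-dimensional spacetime is a flat $X$-bundle with holonomy $\gamma$ around the handle. Without the twist the mouths would have charges $\Gamma$ and $-\Gamma$. With it they have $\Gamma$ and $-\gamma\Gamma$:
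\begin{equation}
\Gamma_{1}=(P,Q,D),\qquad \Gamma_{2}=(P,Q,-D). \tag{3.11}
\end{equation}
The large charges are now equal, so the exterior is the Majumdar-Papapetrou solution perturbed by $D$. The fluxes $\pm q$ are still opposite, so the field lines followed by the D2 branes close, as in [7].

We must check that the twist does not change the Casimir energy. The map $\gamma$ preserves $C$ and the gauge charge. Hence it multiplies the two Weyl fermions $\chi,\tilde{\chi}$ of the hypermultiplet, of charges $\pm1$, by phases. It also preserves $z_{C}$ and the Yukawa term $z_{C}\tilde{\chi}\chi$, so the phases are opposite. Thus $\gamma$ acts as a gauge transformation and is absorbed in the Wilson line. Section 2 applies with $c=q$ and $S=\pi PQ$, and (2.11) gives the values of $r_{e}$ and $\ell$ in (1.1).

It remains to find the force. The distance $d$ is a modulus of the Majumdar-Papapetrou solution. The perturbations generate a potential $E(d)$ for it, and the static solutions are its critical points. Let $M$ be the mass of a mouth and $\Sigma$ its scalar charge, $\phi\simeq\phi_{\infty}+\Sigma/r$. At infinity the potential splits as $V=V_{\rm odd}+V_{\rm even}$. The mouths have $\Sigma_{2}=\gamma\Sigma_{1}$. Gravity, vectors and scalars give $E=K_{\rm cl}/d$, with
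\begin{equation}
K_{\rm cl}=-GM^{2}+V_{\rm odd}-V_{\rm even}-\Sigma_{1}\cdot\Sigma_{2}/G . \tag{3.12}
\end{equation}
An extremal black hole obeys $GM^{2}+|\Sigma|^{2}/G=V_{\rm odd}+V_{\rm even}$ [20]. Therefore
\begin{equation}
K_{\rm cl}=2\left(|\Sigma_{\rm odd}|^{2}/G-V_{\rm even}\right). \tag{3.13}
\end{equation}

To first order in $N/P$ the only modulus which moves in (3.9) is $\zeta_{1}$. In terms of the canonical field $\varphi=\zeta_{1}\sqrt{T/2\mathcal{V}}$,
\begin{equation}
V\simeq PQ\left[1+2(\varphi-\varphi_{\ast})^{2}\right],\qquad
\varphi_{\ast}=\frac{j\cdot D}{2P}\sqrt{\frac{T}{2\mathcal{V}}}. \tag{3.14}
\end{equation}
In the mouth (2.5c) reads $(r^{2}\varphi')'=2r_{e}^{2}(\varphi-\varphi_{\ast})/(r+r_{e})^{2}$. The regular solution vanishing at infinity is $\varphi=\varphi_{\ast}r_{e}/(r+r_{e})$, so $\Sigma_{\rm odd}=\varphi_{\ast}r_{e}$. Thus
\begin{equation}
\frac{|\Sigma_{\rm odd}|^{2}}{G}=\frac{T^{2}(j\cdot D)^{2}}{4\mathcal{V}},\qquad
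V_{\rm even}=\frac{T^{2}(j\cdot D)^{2}}{2\mathcal{V}}-\frac{T}{2}D^{2}, \tag{3.15}
\end{equation}
and
\begin{equation}
K_{\rm cl}=TD^{2}-\frac{T^{2}(j\cdot D)^{2}}{2\mathcal{V}}. \tag{3.16}
\end{equation}
In the vacuum (3.6) we have $D^{2}=6N^{2}-q^{2}$, $j\cdot D=6Nw-qT/2$ and $2\mathcal{V}=6T(w^{2}-u^{2}+T^{2}/36)$. For $N\geq n^{3}$ this gives
\begin{equation}
K_{\rm cl}=6N^{2}T\,\frac{T^{2}/36-u^{2}}{w^{2}-u^{2}+T^{2}/36}+O(Nn^{2})
=N^{2}\left[\frac{1}{6}-\frac{6u^{2}}{T^{2}}+O(1/n)\right]. \tag{3.17}
\end{equation}
The mouths repel at $u=0$ and attract at $u=T/3$. The repulsion comes from the $T^{3}$ term in (3.5). It is the purpose of the charge $N$ to make this calculable force larger than the unknown corrections.

\section{Vacuum energy and equilibrium}

The massless fields, including the D2 hypermultiplet, have an effective action with a derivative expansion. Its coefficients are set by the Kaluza-Klein, string and D-brane masses, so in the vacua (3.6) they grow at most as powers of $n$. Let $n^{k}$ bound the finitely many vacuum-dependent factors which enter the estimates below. The exponent $k$ does not depend on $N$ or $P$, and we do not need its value. We choose
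\begin{equation}
N=n^{k+3},\qquad P=n^{k+1}N^{2}. \tag{4.1}
\end{equation}
By (1.1) and (3.1),
\begin{equation}
r_{e}\simeq\frac{g_{s}\ell_{s}P}{4\sqrt{3}\,\pi w},\qquad \frac{\ell}{r_{e}}=32\,nP^{2}. \tag{4.2}
\end{equation}
So the throat is much larger than $X$, and every logarithm which appears is of order $\ln n$.

Outside the throat the massless D2 branes polarize the vacuum. In the dipole field of the two mouths this adds $-q^{2}\ln(d/r_{e})/4\pi d$ to the energy, together with a constant times $1/d$ (see the Appendix). Hence
\begin{equation}
E(d)=\frac{1}{d}\left[K(u)-\frac{q^{2}}{4\pi}\ln\frac{d}{r_{e}}\right],\qquad K=K_{\rm cl}+K_{0}. \tag{4.3}
\end{equation}
Here $K_{0}$ collects the corrections which do not depend on $d$. A four-derivative term has relative size at most $n^{k}/P^{2}$, so it changes $GM^{2}$ and $S$ by at most $n^{k}$. The perturbative $\alpha'^{3}$ term in the prepotential changes $K$ by $O(N^{2}T/\mathcal{V})$. Higher orders in $N/P$ change it by $O(n^{k}N^{4}/P^{2})$. Worldsheet instantons on curves other than multiples of $C$ are smaller than any power of $1/n$. Thus $|K_{0}|\ll N^{2}$.

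The function (4.3) has a single critical point, and it is a minimum:
\begin{equation}
d=r_{e}\exp\left(1+\frac{4\pi K}{q^{2}}\right),\qquad E''(d)=\frac{q^{2}}{4\pi d^{3}}>0 . \tag{4.4}
\end{equation}
By (3.17) the continuous function $K(u)$ runs from about $N^{2}/6$ to about $-N^{2}/2$. So there is a value of $u$ in $(0,T/3)$ for which
\begin{equation}
K=\frac{q^{2}}{4\pi}(\ln P-1),\qquad\text{that is}\qquad d=Pr_{e}. \tag{4.5}
\end{equation}
In this vacuum the mouths are at rest, with $r_{e}\ll d\ll\ell$. Since $\pi\ell\gg d$, the wormhole is not a shortcut and causality is preserved.

We now go through the effects left out so far. Factors of $\ln n$ are omitted.

1. \emph{Light moduli.} The corrections listed above give $|\nabla S|\lesssim n^{k}N^{2}$. Since $cS=2\pi n^{3}P^{2}$, we get $|\nabla S|^{2}/cS\lesssim n^{-5}$. Any difference $\nu$ between the mouths has the same origin as $\epsilon$ and obeys the same bound. So (2.9) holds with a large margin and (2.11) is unchanged at leading order.

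2. \emph{Mass of the D2 fermions.} The modulus $z_{C}$ is even under $\gamma$, so it moves only at second order, $|z_{C}|\lesssim n^{k}N^{2}/P^{2}$. This gives $\mu r_{e}\lesssim n^{k}N^{2}/P=1/n$. A Pauli coupling to the large fields would give $\mu r_{e}$ of order one. But in $\mathcal{N}=2$ supergravity the hyperini have a Pauli coupling only to the graviphoton [25]. Its field is proportional to $j\cdot p$, which is of order $N$ and not $P$, so it contributes at most $n^{k}N/P$. Terms with more field strengths contribute at most $n^{k}/P$. The proper length of the throat is of order $r_{e}\ln n$, so the fermions are effectively massless along the whole loop.

3. \emph{Interactions of the D2 branes.} The charged scalars have no zero-energy Landau level and are heavy. The fermion loop gives $z_{C}$ a negative squared mass, as in magnetic catalysis [26]. By the Appendix it equals $-\lambda/R^{2}$ times a logarithm, where
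\begin{equation}
\lambda=\frac{g^{2}q}{8\pi^{2}},\qquad g^{2}=2\pi\,\mathcal{G}^{ij}C_{i}C_{j}\simeq\frac{2\pi}{T},
\qquad\text{so}\qquad \lambda\simeq\frac{1}{4\pi n}. \tag{4.6}
\end{equation}
For large $\lambda$ the field $z_{C}$ would condense and make the fermions massive. This is the reason for condition 3. Here the squared mass is far above the Breitenlohner-Freedman bound $-1/4r_{e}^{2}$ in the throat, and above the Hardy bound $-1/4r^{2}$ near each centre. The same parameter $\lambda$ controls the interactions among the two-dimensional fermions. The gauge field also lifts a few of their $q$ modes [7].

4. \emph{Other modes of the throat.} Up to relative corrections $T^{2}/w^{2}=n^{-2}$, the volume is $\frac{1}{2}Tj^{2}$. The bosonic action is then that of the $SL(2)\times SO(2,5)$ model. This action is unchanged if one reverses the sign of the $SO(2,5)$ metric and of the axion. In the reversed form it is a truncation of $\mathcal{N}=4$ supergravity in which $F^{1},F^{2}$ are graviphotons and our throat is BPS. In a BPS throat every propagating bosonic mode has $m^{2}r_{e}^{2}=\Delta(\Delta-1)$ with an integer $\Delta\geq1$ [27]. The neutral hypermultiplet scalars are minimally coupled. Hence no mode is near the Breitenlohner-Freedman bound.

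Modes with $\Delta\geq2$ excited at a mouth decay into the throat. Non-spherical modes with $\Delta=1$ are excited by the other mouth with amplitude at most $(r_{e}/d)^{2}$. Their null energy, of order $P^{-4}$, is negligible compared with $\alpha=1/(8\pi nP^{2})$. The Casimir energy of all these fields is smaller than that of the D2 branes by a factor of order $1/q$.

5. \emph{Other terms in $E(d)$.} They must be small compared with $q^{2}/d$. The charges $P,Q$ alone produce no classical potential at any order in $r_{e}/d$. The remaining post-Newtonian terms are at most $n^{k}N^{2}r_{e}/d^{2}=1/nd$. Graviton loops give terms of order $r_{e}^{2}/d^{3}$. The outer part of the fermion loops changes the Casimir energy by an amount of order $qd/\ell^{2}$. All of these are negligible.

6. \emph{Decay.} Every state charged under $P$ or $Q$ is massive, with $m^{2}r_{e}^{2}\gtrsim P^{2}/n^{k}$, while the field strength is of order $P/r_{e}^{2}$. Pair creation is therefore suppressed by $\exp(-P/n^{k})$, up to a constant in the exponent. The massless D2 branes feel no electric field. The configuration is static, so it emits no classical radiation.

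The largest relative corrections are of order $1/n$. This gives the result stated in (1.1).

\section{Conclusions}

We have shown that D2 branes can support a four-dimensional traversable wormhole in type IIA string theory. They do so through their vacuum energy at a conifold point. The mouths cannot be supersymmetric, the moduli must obey $|\nabla S|^{2}<cS$, and the gauge coupling must obey $g^{2}q\ll1$. The background (3.3)-(3.8) meets these conditions at weak string coupling and large volume. Compared with [10], the Einstein equations are solved with backreaction and the throat is not transient. Compared with [7], the solution belongs to a string vacuum with dynamical moduli, and it is static in flat space without external support.

The vacuum has to be tuned in two ways: it lies on the conifold locus, and $u$ is fixed by (4.5). We have checked stability against a change of the separation and the absence of tachyons in the throat. We have not established linear stability of the whole configuration, which is open even for the MMP solution [28]. Finally, the Casimir energy needs closed field lines. Our wormholes therefore join a universe to itself, and they say nothing about the number of universes discussed in [10].

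\section{Appendix}

\subsection{The threefold}

The map (3.4) is the Cremona involution composed with $x_{1}\leftrightarrow x_{2}$. It fixes $(1:1:1)$, so it lifts to $Y$. It acts on $H^{2}(Y)$ as the product of the reflections in $y_{2}$ and $y_{1}$.

Let $X$ be the Weierstrass model $\mathsf{y}^{2}=\mathsf{x}^{3}+f_{4}\mathsf{x}+f_{6}$, where $f_{4},f_{6}$ are generic $\gamma$-invariant sections of $-4K_{Y}$ and $-6K_{Y}$. The bundle $-3K_{Y}$ is very ample. So for any point there is a section $s$ which vanishes neither there nor at the image of the point. Then $s\cdot\gamma^{\ast}s$ is an invariant section of $-6K_{Y}$ which is nonzero at that point. Hence the invariant equations have no base points away from $Y_{0}$, and by Bertini's theorem $X$ is smooth there. Along $Y_{0}$ every Weierstrass model is smooth. The involution lifts to $X$ and preserves $C$. The normal bundle of $C$ is $\mathcal{O}(-1)\oplus\mathcal{O}(-1)$, because $e^{2}=K_{Y}\cdot e=-1$.

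From $Y_{0}^{2}=-c_{1}Y_{0}$ one finds $J^{3}=3Tj^{2}+\frac{1}{4}T^{3}c_{1}^{2}$. With $c_{1}^{2}=5$ this is (3.5). A curve $C'$ in $Y_{0}$ has area $(j-\frac{1}{2}Tc_{1})\cdot C'$, which equals $a$ for $C'=e$. The other nine exceptional curves of $Y$ have $h\cdot C'\geq1$, so their areas are at least $w-O(T)$. These ten curves and the fibre generate the cone of effective curves of $X$. Thus only $C$ is collapsed in (3.6).

\subsection{One-loop energy}

In a magnetic field $B$ a hypermultiplet of mass $\mu$ has two complex scalars at the levels $\mu^{2}+(2m+1)B$, and fermions at the levels $\mu^{2}+2mB$ and $\mu^{2}+(2m+2)B$, with $m\geq0$. Each level has density $B/2\pi$. Summing over them with a cutoff $\Lambda$ gives the energy density
\begin{equation*}
\mathcal{E}=\frac{B}{8\pi^{2}}\int_{1/\Lambda^{2}}^{\infty}\frac{ds}{s^{2}}\,e^{-\mu^{2}s}\tanh\frac{Bs}{2}.
\end{equation*}

For $\mu=0$ this is $\frac{B^{2}}{16\pi^{2}}\left[\ln(\Lambda^{2}/B)+{\rm const}\right]$. Take $\mathbf{B}=\mathbf{B}_{1}+\mathbf{B}_{2}$, the field of two monopoles with fluxes $\pm2\pi q$, and subtract the self-energies. Rescale the coordinates by $d$, so that $B$ scales as $d^{-2}$. The interaction energy is then a constant times $1/d$ plus
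\begin{equation*}
\frac{\ln(\Lambda d)}{4\pi^{2}}\int d^{3}x\;\mathbf{B}_{1}\cdot\mathbf{B}_{2}=-\frac{q^{2}}{4\pi d}\ln(\Lambda d).
\end{equation*}
This is the term used in (4.3). The coefficient of the logarithm is the beta function of the hypermultiplet, so it does not rely on the field being slowly varying.

For small $\mu$ the same integral gives $\partial\mathcal{E}/\partial\mu^{2}\simeq-\frac{B}{8\pi^{2}}\ln(B/\Lambda_{\rm IR}^{2})$, where the infrared cutoff is set by the geometry. The kinetic term of the complex mass is $|\partial\mu|^{2}/2g^{2}$, and $B=q/2R^{2}$. Hence $z_{C}$ acquires the squared mass
\begin{equation*}
2g^{2}\frac{\partial\mathcal{E}}{\partial\mu^{2}}\simeq-\frac{g^{2}q}{8\pi^{2}R^{2}}\ln\frac{B}{\Lambda_{\rm IR}^{2}},
\end{equation*}
which defines $\lambda$ in (4.6).

\section{References}

[1] A. Einstein and N. Rosen, \textit{The particle problem in the general theory of relativity}, Phys. Rev. 48 (1935) 73.

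[2] M. S. Morris and K. S. Thorne, \textit{Wormholes in spacetime and their use for interstellar travel}, Am. J. Phys. 56 (1988) 395.

[3] M. Visser, \textit{Lorentzian Wormholes: From Einstein to Hawking}, AIP, Woodbury, 1995.

[4] J. L. Friedman, K. Schleich and D. M. Witt, \textit{Topological censorship}, Phys. Rev. Lett. 71 (1993) 1486.

[5] P. Gao, D. L. Jafferis and A. C. Wall, \textit{Traversable wormholes via a double trace deformation}, JHEP 12 (2017) 151 [arXiv:1608.05687].

[6] J. Maldacena and X.-L. Qi, \textit{Eternal traversable wormhole} [arXiv:1804.00491].

[7] J. Maldacena, A. Milekhin and F. Popov, \textit{Traversable wormholes in four dimensions} [arXiv:1807.04726].

[8] J. Maldacena and A. Milekhin, \textit{Humanly traversable wormholes} [arXiv:2008.06618].

[9] Z. Fu, B. Grado-White and D. Marolf, \textit{Traversable asymptotically flat wormholes with short transit times} [arXiv:1908.03273].

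[10] P. Gusin, \textit{D2 brane as the wormhole and the number of the universes} [arXiv:1603.01838].

[11] A. Anabal\'on, B. de Wit and J. Oliva, \textit{Supersymmetric traversable wormholes} [arXiv:2001.00606].

[12] V. Balasubramanian, M. DeCross and G. S\'arosi, \textit{Knitting wormholes by entanglement in supergravity} [arXiv:2009.08980].

[13] Y. Zigdon, \textit{Bridging worldsheet CFTs and wormholes} [arXiv:2603.15739].

[14] A. Strominger, \textit{Massless black holes and conifolds in string theory}, Nucl. Phys. B451 (1995) 96 [arXiv:hep-th/9504090].

[15] R. Sorkin, \textit{On the relation between charge and topology}, J. Phys. A10 (1977) 717.

[16] A. S. Schwarz, \textit{Field theories with no local conservation of the electric charge}, Nucl. Phys. B208 (1982) 141.

[17] F. Schein and P. C. Aichelburg, \textit{Traversable wormholes in geometries of charged shells} [arXiv:gr-qc/9606069].

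[18] S. Cremonini, M. Cveti\v{c}, C. N. Pope and A. Saha, \textit{Long-range forces between non-identical black holes with non-BPS extremal limits} [arXiv:2207.00609].

[19] R. J. Weinbaum, \textit{Obstructions to traversable wormholes in Einstein-Dirac theory} [arXiv:2607.28738].

[20] S. Ferrara, G. W. Gibbons and R. Kallosh, \textit{Black holes and critical points in moduli space}, Nucl. Phys. B500 (1997) 75 [arXiv:hep-th/9702103].

[21] A. Ceresole, S. Ferrara and A. Marrani, \textit{4d/5d correspondence for the black hole potential and its critical points} [arXiv:0707.0964].

[22] F. Denef, \textit{Supergravity flows and D-brane stability}, JHEP 08 (2000) 050 [arXiv:hep-th/0005049].

[23] S. Bellucci, S. Ferrara, M. G\"unaydin and A. Marrani, \textit{Charge orbits of symmetric special geometries and attractors} [arXiv:hep-th/0606209].

[24] J. B. Hartle and S. W. Hawking, \textit{Solutions of the Einstein-Maxwell equations with many black holes}, Commun. Math. Phys. 26 (1972) 87.

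[25] L. Andrianopoli et al., \textit{N=2 supergravity and N=2 super Yang-Mills theory on general scalar manifolds} [arXiv:hep-th/9605032].

[26] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, \textit{Dimensional reduction and dynamical chiral symmetry breaking by a magnetic field in 3+1 dimensions}, Phys. Lett. B349 (1995) 477.

[27] C. Keeler, F. Larsen and P. Lisb\~ao, \textit{Logarithmic corrections to $\mathcal{N}\geq2$ black hole entropy}, eq. (2.4) [arXiv:1404.1379].

[28] A. Sadhukhan, \textit{Polar-metric/axial-gauge perturbations of the Maldacena-Milekhin-Popov wormhole} [arXiv:2609.33511]; \textit{Axial-metric/polar-gauge perturbations of the Maldacena-Milekhin-Popov wormhole} [arXiv:2610.09847].

\end{document}
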